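\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\mor}{\operatorname{Mor}}
\numberwithin{equation}{section}

\title{The Morse Index and Mode Stability for Static Black Holes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the cases left open by Kodama and Ishibashi in their 2003--2004 analysis of the mode stability of static Einstein--Maxwell black holes in dimension $d$. If the cosmological constant is zero or negative, we prove that the scalar-type master operators have Morse index zero for every dimension and every charge, with the Friedrichs boundary condition at anti-de Sitter infinity. If it is positive, we prove the same under an explicit bound on the charge, which is optimal for $d\ge7$. In particular, the Reissner--Nordstr\"om, Schwarzschild--de Sitter and Reissner--Nordstr\"om--anti-de Sitter black holes are mode stable in all dimensions. We also show that the multipole $\ell$ is unstable on some charged de Sitter black hole if and only if $2\le\ell\le(d-2)/2$, and that stability is lost at a single threshold charge, through a static mode. The proofs treat the Morse index as a count of conjugate points, which we exclude by means of explicit moving targets.
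\end{abstract}

\section{Introduction}\label{introduction}

We study the singular Sturm--Liouville equation
\begin{equation}\label{master}
-f(f\Phi')'+V\Phi=\omega^2\Phi,\qquad r\in I=(1,r_c).
\end{equation}
Kodama and Ishibashi \cite{KI03,KI04} showed that it governs the scalar-type perturbations, of frequency $\omega$, of the static Einstein--Maxwell black hole
\[
ds^2=-f\,dT^2+f^{-1}dr^2+r^2d\sigma_n^2
\]
in spacetime dimension $d=n+2$. Here $d\sigma_n^2$ has constant curvature $K\in\{1,0,-1\}$. We write $N=n-1$ and $u=r^{-N}$ throughout, and make the following assumptions.

\medskip\noindent
{\bf (A1)} The integer $n$ is at least $2$, and
\[
f=K-\lambda r^2-2Mu+Q^2u^2,
\]
where $M$ is the mass parameter, $Q$ is the charge parameter, and $n(n+1)\lambda/2$ is the cosmological constant. The event horizon is at $r=1$, so $f(1)=0$ and $f>0$ on $I$. If $\lambda\le0$, then $r_c=\infty$. If $\lambda>0$, then $K=1$ and $r_c$ is the next zero of $f$. We set $\tau=f'(1)\ge0$, and call the black hole {\it extremal} if $\tau=0$. (Placing the horizon at $r=1$ is a choice of units. For horizon radius $r_h$, read $Q^2/r_h^{2N}$ for $Q^2$.)

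\medskip\noindent
{\bf (A2)} The eigenvalue $k^2$ of the scalar harmonic satisfies $k^2>0$ and $m:=k^2-nK>0$. For $K=1$ we take $k^2=\ell(\ell+N)$ with an integer $\ell\ge2$. We set $\kappa=k^2/n$.

\medskip\noindent
{\bf (A3)} The number $c$ is one of the two real roots of
\begin{equation}\label{quadratic}
c^2-n(n+1)Mc-n^2mQ^2=0,
\end{equation}
and with $H=m+cu$ and $g=r^{1-n/2}/H$, the potential is
\begin{equation}\label{potential}
V=\frac{f(fg')'}{g}+\frac{\kappa f\,\big(nm-(n-2)cu\big)}{r^2H}.
\end{equation}

\medskip
In Section \ref{ode_section} we check that $H>0$ and that (\ref{potential}) gives the two potentials $V_{S\pm}$ of \cite{KI04}. The smaller root is the case $V_{S+}$, which is known to be stable. The difficulty lies with the larger root.

Let $\mathcal L=-f\partial_rf\partial_r+V$ act on $C_c^\infty(I)\subset L^2(I,dr/f)$. Its {\it Morse index} $\mor(\mathcal L)$ is the supremum of the dimensions of the subspaces of $C_c^\infty(I)$ on which its quadratic form is negative definite. For $\lambda\ge0$ the operator is essentially self-adjoint, and $\mor(\mathcal L)$ is the number of its negative eigenvalues $\omega^2$, that is, of exponentially growing modes. For $\lambda<0$ we use the Friedrichs extension, as in \cite{KI04}.

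Ishibashi and Kodama \cite{IK03} proved that the Schwarzschild black hole is stable in every dimension. In \cite{KI04} they treated tensor and vector perturbations for general $\lambda$ and $Q$, but they could decide the scalar type only in low dimensions. Their table of results, repeated in the review \cite{IK11}, leaves the following cases open:
\begin{itemize}
\item $\lambda=0$ and $Q\ne0$, for $d\ge6$;
\item $\lambda<0$, with or without charge and for each $K$, for $d\ge5$;
\item $\lambda>0$ and $Q=0$, for $d\ge7$;
\item $\lambda>0$ and $Q\neq0$, for $d\ge6$.
\end{itemize}
Numerical work indicates stability of spherical black holes in the first three cases for $d\le11$ \cite{KZ07,KZ08,KZ09}; see also the numerical test of \cite{Kim}. In the last case Konoplya and Zhidenko \cite{KZ09} found an instability for $7\le d\le11$. It was studied in the Nariai limit by Cardoso, Lemos and Marques \cite{CLM}, and at large $d$ by Tanabe \cite{Tan}. Dias and Santos \cite{DS} related it to the near-horizon geometry and found it numerically for $d=6$ as well. On the analytic side, Kodama \cite{K04} classified the stationary perturbations when $Q=0$, and Birmingham and Mokhtari \cite{BM} treated the massless hyperbolic black hole. We know of no earlier proof of stability that covers any of the first three cases in full.

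Our first theorem settles the first two cases. The second settles the third case and part of the fourth.

\begin{theorem}\label{nonpositive}
Assume {\bf (A1)}--{\bf (A3)} with $\lambda\le0$. Then $\mor(\mathcal L)=0$.
\end{theorem}

\begin{theorem}\label{charge}
Assume {\bf (A1)}--{\bf (A3)} with $\lambda>0$ and $n\ge3$, and set
\[
\zeta_\ell=\frac{m-n+2}{2(n-1)(n-2)},\qquad\text{so that}\qquad
\zeta_\ell\ge\zeta_2=\frac{2}{(n-1)(n-2)}.
\]
If $Q^2\le\zeta_\ell$, then $\mor(\mathcal L)=0$. Conversely, for every value $Q^2\in(\zeta_\ell,1/n)$ there is a non-extremal black hole with this charge for which $\mor(\mathcal L)\ge1$ at the larger root $c$. The interval $(\zeta_2,1/n)$ is non-empty for every $n\ge5$.
\end{theorem}

The remaining statements concern $\lambda>0$ and the larger root $c$. We will see that the black holes with a given $r_c$ form a family parametrized by $|Q|\in[0,Q_e]$, where $Q_e=Q_e(r_c)$ is the extremal charge.

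\begin{theorem}\label{threshold}
Fix $n\ge2$, $\ell\ge2$ and $r_c>1$. There is a number $Q_\ell\in(0,Q_e]$ such that $\mor(\mathcal L)=0$ if and only if $|Q|\le Q_\ell$. For $|Q|<Q_\ell$, equation (\ref{master}) with $\omega=0$ has no nonzero solution analytic on $[1,r_c]$. If $Q_\ell<Q_e$, it has a positive such solution at $|Q|=Q_\ell$.
\end{theorem}

\begin{theorem}\label{multipoles}
Let $n\ge2$ and $\ell\ge2$.

\smallskip\noindent
(i) If $\ell>n/2$, then $\mor(\mathcal L)=0$ for every $r_c$ and every $|Q|\le Q_e$.

\smallskip\noindent
(ii) If $\ell\le n/2$, there is a value $r_c$ for which $\mor(\mathcal L)\to\infty$ as $|Q|\uparrow Q_e$.
\end{theorem}

\begin{remark}
Our count of conjugate points in Lemma \ref{index} is a scalar analogue of the principle developed by Howard and Sukhtayev \cite{HS}. In their setting, the Morse index on a non-compact interval is a Maslov index at one value of the spectral parameter, plus a boundary term, and the target of that Maslov index may be exchanged for a more convenient one. Their theorems require a regular endpoint and a spectral value below the essential spectrum, and neither is available here. We therefore prove the scalar statements we need, which belong to classical Sturm theory \cite[Ch.~XI]{Har}. The use of a moving target in Lemma \ref{barrier} is Jacobi's criterion, known in relativity as $S$-deformation \cite{IK03}. The new ingredients are the three targets (\ref{target1}), (\ref{target2}), (\ref{target3}) and the comparison in the charge.
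\end{remark}

\section{ODE Preliminaries}\label{ode_section}

A dot will denote $r\,d/dr$, so that $\dot u=-Nu$ and $\dot H=-N(H-m)$. Differentiating $f$ gives
\begin{equation}\label{fdot}
\dot f=2f-2K+2(n+1)Mu-2nQ^2u^2.
\end{equation}
We set
\[
a=K-\frac{n(n+1)}{N^2}\,\lambda .
\]
The conditions $f(1)=0$ and $f'(1)=\tau$ are then equivalent to
\begin{equation}\label{MQ}
(n+1)M=\frac\tau2+K+nQ^2,\qquad nQ^2=K+Na-\frac{n\tau}{N}.
\end{equation}

\begin{lemma}\label{background}
Assume {\bf (A1)}--{\bf (A3)}.

\smallskip\noindent
(i) $H>0$ for $0\le u\le1$.

\smallskip\noindent
(ii) If $\lambda\le0$, then $a\ge K$ and $f\ge a(1-u)^2$ on $I$.

\smallskip\noindent
(iii) If $\lambda>0$, then $a<1$, $M>0$, and $f<1$ on $I$. If also $\tau=0$, then $f\le a(1-u)^2$ on $I$, and so $a>0$.

\smallskip\noindent
(iv) If $c>0$, then the number $t=c/(m+c)\in(0,1)$ satisfies
\begin{equation}\label{t-relation}
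\kappa t^2-K\le Na(1-t),
\end{equation}
with equality when $\tau=0$.
\end{lemma}

\begin{proof}
Let $c_1\le0\le c_2$ be the roots of (\ref{quadratic}). By (\ref{MQ}),
\[
(m+c_1)(m+c_2)=m\big(m+n(n+1)M-n^2Q^2\big)=m\big(k^2+n\tau/2\big)>0.
\]
Hence $m+c>0$ for both roots, and (i) follows.

As a function of $u$, $f$ has $f_u(1)=-\tau/N$ and
\begin{equation}\label{fuu}
\tfrac12f_{uu}=Q^2-(n+1)N^{-2}\lambda\,u^{-2-2/N},\qquad \tfrac12f_{uu}(1)=a-\tau/N.
\end{equation}
If $\lambda\le0$, then $f_{uu}(u)\ge f_{uu}(1)$ for $u\le1$, and Taylor's formula gives
\[
f\ge\frac\tau N(1-u)+\Big(a-\frac\tau N\Big)(1-u)^2\ge a(1-u)^2.
\]
This proves (ii). If $\lambda>0$, the inequality for $f_{uu}$ is reversed, which gives the last claim in (iii). Also $M>0$ by (\ref{MQ}). From $0\le\tau=N-(n+1)\lambda-NQ^2$ we get $\lambda<1$, so $2M-Q^2=1-\lambda>0$ and $f<1$ on $I$.

For (iv), we insert (\ref{MQ}) into (\ref{quadratic}) and obtain
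\[
c^2=nKc+n(c+m)(K+Na)-n\tau\Big(\frac{n(c+m)}{N}-\frac c2\Big).
\]
The last bracket is positive. Multiplication by $m/(n(c+m)^2)$ gives
\[
mt^2/n\le K(1-t^2)+Na(1-t),
\]
with equality for $\tau=0$. Since $\kappa=m/n+K$, this is (\ref{t-relation}).
\end{proof}

We next compare (\ref{potential}) with the published potentials. Put $x=2Mu$, $y=\lambda r^2$, $z=Q^2u^2$ and $X=cu$. Define $\delta$ by $c=n(n+1)Me$ with $e=1+m\delta$; the case $M=0$ is understood as a limit. For the larger root, \cite{KI04} gives $V_{S-}=fU/(64r^2H^2)$, where
\begin{align*}
U={}&-\big[4n^3(n+2)(n+1)^2e^2x^2-48n^2(n+1)(n-2)mex+16(n-2)(n-4)m^2\big]y\\
&-n^3(3n-2)(n+1)^4\delta e^3x^4-4n^2(n+1)^2e^2\big[(n+1)(3n-2)m\delta-n^2\big]x^3\\
&+4(n+1)e\big[(n-2)(n-4)(n+1)\big(m(m+n^2K)\delta+n^2K\big)+4n(2n^2-3n+4)m\big]x^2\\
&-16m\big[(n+1)m\big(3n^2(n-2)K-4m\big)\delta+3n(n-4)m+3n^2(n+1)(n-2)K\big]x\\
&+64m^3+16n(n+2)m^2K.
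\end{align*}
The potential $V_{S+}$ results from the substitution $\delta\mapsto-\delta-1/m$, which exchanges the two roots.

On the other hand, let $j=\dot g/g=1-n/2+NX/H$. Then $r^2(fg')'/g=f\,(rj'+j^2-j)+j\dot f$, and (\ref{potential}) expands to
\begin{align*}
4r^2H^2V/f={}&-y\big[(n-2)(n-4)m^2-6n(n-2)mX+n(n+2)X^2\big]\\
&+K\big[n(n-2)m^2-(6n^2-12n+8)mX+n(n-2)X^2\big]\\
&-x\big[(n-2)(3n-2)m^2-(6n^2-8n+4)mX-n^2X^2\big]\\
&+z\big[(n-2)(5n-4)m^2-2n(3n-2)mX-n(3n-2)X^2\big]\\
&+4\kappa(m+X)\big(nm-(n-2)X\big).
\end{align*}
We have $X=n(n+1)ex/2$, and (\ref{quadratic}) gives $z=(n+1)^2\delta ex^2/4$. After these substitutions the right side equals $U/16$, term by term in $y$ and in the powers of $x$. The factor $g$ is not new: it is the $S$-deformation with which the low-dimensional cases are handled in \cite{KI04}.

Now write $\Phi=g\psi$ with $\psi$ real. One integration by parts turns the quadratic form of $\mathcal L$ into
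\begin{equation}\label{form}
q[\psi]=\int_I\rho\,\big(f\dot\psi^2-\kappa\beta\psi^2\big)\frac{dr}{r},
\end{equation}
where
\begin{equation}\label{beta}
\rho=\frac{u}{H^2},\qquad
\beta=\frac{(n-2)cu-nm}{H}=n-2-\frac{2Nm}{H},\qquad
\dot\rho=(1+\beta)\rho .
\end{equation}
In particular,
\begin{equation}\label{easy}
(n-2)c\le nm\quad\Longrightarrow\quad\beta\le0\text{ on }I\quad\Longrightarrow\quad\mor(\mathcal L)=0.
\end{equation}
This disposes of the case $c\le0$ and of the case $n=2$. From now on $c$ is the larger root and $c>0$.

We close this section with the de Sitter family.

\begin{lemma}\label{family}
Fix $r_c>1$. There is a number $Q_e>0$ such that the black holes with $\lambda>0$ and this $r_c$ are parametrized by $Q^2\in[0,Q_e^2]$, with $\tau=0$ exactly at $Q_e^2$. The zero $r_c$ of $f$ is always simple. At each point of $I$, $f$ is strictly decreasing and $\beta$ is strictly increasing in $Q^2$.
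\end{lemma}

\begin{proof}
Let $u_c=r_c^{-N}$. The equations $f(1)=f(r_c)=0$ determine $\lambda$ and $M$ as affine functions of $Q^2$, with slopes
\[
\lambda_1=-\frac{1-u_c}{u_c^{-(n+1)/N}-1}<0,\qquad M_1=\frac{1-\lambda_1}2>0 .
\]
The slope $\varphi$ of $f$ satisfies $\varphi/u=u-2M_1-\lambda_1u^{-(n+1)/N}$. This is strictly convex in $u$ and vanishes at $u_c$ and $1$. Therefore $\varphi<0$ on $I$, $\varphi'(1)<0$, and $\varphi'(r_c)>0$.

At $Q=0$ we have $\lambda=(1-u_c)/(r_c^2-u_c)>0$. Then $f$ is strictly concave in $u$, and $\tau>0$. So $\tau$ decreases to zero at a unique value $Q_e^2>0$. At that value $\lambda>0$, since otherwise the Taylor estimate in Lemma \ref{background}(ii) would give $f(r_c)>0$. Thus $\lambda>0$ on all of $[0,Q_e^2]$.

Since $f_{uuu}>0$, the function $f$ has at most three zeros, counted with multiplicity. At $Q_e^2$ these are a double zero at $1$ and a simple zero at $r_c$. As $f\to-\infty$ for $r\to\infty$, we conclude that $f>0$ on $I$. The signs of $\varphi$ and $\varphi'(r_c)$ extend the positivity, and the simplicity of $r_c$, to all smaller charges.

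Finally, $M$ increases with $Q^2$, so the larger root of (\ref{quadratic}) does too. By (\ref{beta}), $\beta$ increases with $c$.
\end{proof}

\section{The Maslov Index}\label{maslov_section}

The equation with $\omega=0$, which we call the static equation, is
\begin{equation}\label{static}
r\big(\rho f\dot\psi\big)'+\kappa\rho\beta\psi=0.
\end{equation}
It is a linear Hamiltonian system for $(\psi,\rho f\dot\psi)$, and each nonzero solution spans a path of Lagrangian lines in $\mathbb R^2$. This path meets the Dirichlet line at the zeros of $\psi$. Because $\rho f>0$, all such crossings have the same direction. So the Maslov index with Dirichlet target is, up to sign, the number of zeros.

Away from the zeros, the slope $w=f\dot\psi/\psi$ solves $\mathcal R[w]=0$, where
\begin{equation}\label{riccati}
\mathcal R[w]=\dot w+\frac{w^2}{f}+w+\beta\,(w+\kappa).
\end{equation}
For any $C^1$ functions $w$ and $\psi$, the last relation in (\ref{beta}) gives Picone's identity
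\begin{equation}\label{picone}
\rho\big(f\dot\psi^2-\kappa\beta\psi^2\big)
=\rho f\Big(\dot\psi-\frac{w\psi}{f}\Big)^2-\rho\,\mathcal R[w]\,\psi^2+r\big(\rho w\psi^2\big)'.
\end{equation}

Suppose that $\lambda>0$. The point $r_c$ is a regular singular point of (\ref{static}) with exponents $0,0$. We let $\psi_c$ be the solution that is analytic there and has $\psi_c(r_c)=1$. If $\tau>0$, we define $\psi_h$ in the same way at $r=1$. Their slopes are denoted by $w_c$ and $w_h$.

We will use the following density fact. Since $f$ vanishes at both ends of $I$, a cutoff $\chi$ that rises logarithmically between the distances $\varepsilon^2$ and $\varepsilon$ from an endpoint has $\int f\chi'^2dr=O(1/|\log\varepsilon|)$. Hence $C_c^\infty(I)$ is dense among the Lipschitz functions on $[1,r_c]$, in the norm $(\int f\psi'^2+\psi^2\,dr)^{1/2}$. The form $q$ is continuous in this norm. So {\it for $\lambda>0$, the Morse index may be computed with Lipschitz functions on $[1,r_c]$, without boundary conditions.}

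\begin{lemma}\label{index}
Let $\lambda>0$. Then $\mor(\mathcal L)$ is the number of zeros of $\psi_c$ in $I$. If $\tau>0$, it is also the number of zeros of $\psi_h$ in $I$, and for any $r_0\in I$ with $\psi_h(r_0)\psi_c(r_0)\ne0$,
\begin{equation}\label{two-sided}
\mor(\mathcal L)=\#\{r<r_0:\psi_h(r)=0\}+\#\{r>r_0:\psi_c(r)=0\}+\epsilon .
\end{equation}
Here $\epsilon=1$ if $w_h(r_0)<w_c(r_0)$, and $\epsilon=0$ otherwise.
\end{lemma}

\begin{proof}
We first show, for any $r_0\in[1,r_c)$, that the index of $q$ on $C_c^\infty(r_0,r_c)$ is the number of zeros of $\psi_c$ in $(r_0,r_c)$.

Suppose there are exactly $J<\infty$ zeros. For a test function that vanishes at all of them, we integrate (\ref{picone}) with $w=w_c$ over each nodal interval. The boundary terms vanish because $w_c$ has only simple poles, and we get $q\ge0$. So the index is at most $J$.

Conversely, let $s_J<\dots<s_1$ be the $J$ largest zeros in $(r_0,r_c)$, and put $s_0=r_c$. Let $\phi_i$ be equal to $\psi_c$ on $[s_i,s_{i-1}]$ and to $0$ elsewhere. Integration by parts gives
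\[
q\Big(\sum_ib_i\phi_i,\eta\Big)=\sum_{i=1}^J(b_{i+1}-b_i)\,(\rho f\dot\psi_c)(s_i)\,\eta(s_i),\qquad b_{J+1}=0,
\]
for Lipschitz $\eta$. Thus $q$ vanishes on the span of the $\phi_i$, and pairs this span nondegenerately with the span of $J$ bump functions centred at the $s_i$. On the sum of these two spaces $q$ has $J$ negative squares. By density the index is at least $J$.

Taking $r_0=1$ proves the first claim, and the same argument applies to $\psi_h$. For (\ref{two-sided}), let $\phi$ be equal to $\psi_h/\psi_h(r_0)$ to the left of $r_0$ and to $\psi_c/\psi_c(r_0)$ to the right. The Lipschitz functions split $q$-orthogonally into those supported in $[1,r_0]$, those supported in $[r_0,r_c]$, and the multiples of $\phi$. Since $q[\phi]=\rho(r_0)\big(w_h(r_0)-w_c(r_0)\big)$, the formula follows.
\end{proof}

\subsection{Moving Targets}

In general we cannot solve (\ref{static}). We therefore replace the Dirichlet line by the moving line spanned by $(1,\rho w)$, for a function $w$ of our choice. Where the path of a solution meets this line, the difference of their slopes has derivative $-\mathcal R[w]$. If $\mathcal R[w]$ has one sign, all crossings have one direction. The next lemma records the consequence we need, for any sign of $\lambda$.

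\begin{lemma}\label{barrier}
If there is a function $w\in C^1(I)$ with $\mathcal R[w]\le0$ on $I$, then $\mor(\mathcal L)=0$. If moreover $\lambda>0$ and $\mathcal R[w]<0$ on $I$, then (\ref{static}) has no nonzero solution analytic on $[1,r_c]$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(I)$, identity (\ref{picone}) gives
\[
q[\psi]\ge\int_{I'}\rho\,|\mathcal R[w]|\,\psi^2\,\frac{dr}{r}
\]
on every compact interval $I'\subset I$. This proves the first claim. For $\lambda>0$ the inequality extends by density to Lipschitz functions. A solution analytic on $[1,r_c]$ has $q=0$, so it vanishes on $I'$ if $\mathcal R[w]<0$.
\end{proof}

\section{Proof of Theorem \ref{nonpositive}}\label{proof1}

With $t=c/(m+c)$, we take the target
\begin{equation}\label{target1}
w=-\kappa t\,(1-u).
\end{equation}
It is chosen so that $w+\kappa=\kappa H/(m+c)$, which cancels the denominator of $\beta$. We find
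\[
\dot w=-N\kappa tu,\qquad \beta(w+\kappa)=(n-2)\kappa tu-n\kappa(1-t).
\]
The terms containing $u$ cancel in $\dot w+w+\beta(w+\kappa)$, and
\begin{equation}\label{R1}
\mathcal R[w]=\frac{\kappa^2t^2(1-u)^2}{f}-\kappa\,(n-Nt).
\end{equation}
By parts (iv) and (ii) of Lemma \ref{background},
\[
a(n-Nt)=a+Na(1-t)\ge a-K+\kappa t^2\ge\kappa t^2 .
\]
In particular $a>0$. Using $f\ge a(1-u)^2$ in (\ref{R1}), we obtain
\[
\mathcal R[w]\le\frac{\kappa}{a}\big(\kappa t^2-a(n-Nt)\big)\le0,
\]
and Lemma \ref{barrier} completes the proof. \hfill$\square$

\begin{remark}
For $\lambda=\tau=0$ every inequality above is an equality. In that case (\ref{target1}) is the slope of the exact static solution $\psi=(r^N-1)^{-\ell/N}$ on the extremal Reissner--Nordstr\"om black hole.
\end{remark}

\section{Proof of Theorem \ref{charge}}\label{proof2}

Set $\nu=m-n+2=(\ell-2)(\ell+n+1)+4\ge4$.

\medskip
{\it Stability.} By (\ref{easy}) we may assume that $(n-2)c>nm$. This time the target has to vanish at both horizons, and we take
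\begin{equation}\label{target2}
w=-\frac{\kappa bf}{Z},\qquad Z=H+bf,\qquad b=\frac{n(n-2)}2 .
\end{equation}
Then $Z>0$ and $w+\kappa=\kappa H/Z$. Using $1+\beta=N(H-2m)/H$ and $\dot H=-N(H-m)$, we compute
\begin{equation}\label{R2a}
\kappa^{-1}Z^2\,\mathcal R[w]=-H\dot Z-NmZ+\kappa b^2f-Z^2 .
\end{equation}
Let $s=n^2Q^2u/c$. By (\ref{quadratic}), $H(1-s)=m+n(n+1)Mu-n^2Q^2u^2$. So (\ref{fdot}) can be written as
\[
\dot f=2f+\frac2n\big(H(1-s)-k^2\big).
\]
We insert this into $\dot Z=-N(H-m)+b\dot f$, and use the identities
\[
2Nm-(n-2)k^2=n\nu,\qquad Nm-\kappa b=n\nu/2 .
\]
Equation (\ref{R2a}) becomes
\begin{equation}\label{R2}
\kappa^{-1}Z^2\,\mathcal R[w]=-H\big(n\nu-(n-2)sH\big)-bf\Big(4H+\frac{n\nu}2+bf\Big).
\end{equation}
The second term is negative. For the first, $u\le1$ and $m/c<(n-2)/n$ give
\[
(n-2)sH\le(n-2)n^2Q^2\Big(1+\frac mc\Big)\le2nN(n-2)Q^2 .
\]
This is at most $n\nu$ when $Q^2\le\zeta_\ell$. Lemma \ref{barrier} now gives $\mor(\mathcal L)=0$.

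\medskip
{\it Instability.} Here we use the Nariai limit, as in \cite{CLM}. Fix $Q^2\in(\zeta_\ell,1/n)$, and define $M$ and $\lambda$ by (\ref{MQ}) for small $\tau>0$. At $\tau=0$ we have $Na=nQ^2-1<0$. By (\ref{fuu}), $f$ then has a nondegenerate maximum at $r=1$. For small $\tau>0$, Assumption {\bf (A1)} therefore holds with $\lambda>0$, and $r_c\to1$ as $\tau\to0$.

In this limit $c$ tends to the positive root of
\[
p(c)=c^2-n(1+nQ^2)c-n^2mQ^2 .
\]
At $c_*=nm/(n-2)$ we have $p(c_*)=2nNc_*(\zeta_\ell-Q^2)<0$, so the positive root exceeds $c_*$. Consequently $\beta>0$ on $[1,r_c]$ for small $\tau$. The constant function then has $q[1]<0$, and $\mor(\mathcal L)\ge1$.

Finally, $\zeta_2<1/n$ is equivalent to $n^2-5n+2>0$, which holds for $n\ge5$. \hfill$\square$

\section{Proof of Theorem \ref{threshold}}\label{proof3}

We work in the rectangle $(Q,r)\in[0,Q_e]\times[1,r_c]$, and indicate the dependence on $Q$ by a subscript.

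\medskip
{\it Comparison in the charge.} Suppose that $\mor(\mathcal L_{Q'})=0$ for some $Q'\le Q_e$. By Lemma \ref{index}, the solution $\psi_c$ for the charge $Q'$ has no conjugate points. Its slope $w=w_c$ is thus a smooth solution of $\mathcal R_{Q'}[w]=0$ on $I$, with $w(r_c)=0$.

We claim that $w+\kappa>0$ on $I$. If not, let $r_1$ be the largest zero of $w+\kappa$. Then $\dot w(r_1)\ge0$. But (\ref{riccati}) gives $\dot w(r_1)=\kappa-\kappa^2/f_{Q'}(r_1)$, which is negative because $f_{Q'}<1<\kappa$. This proves the claim.

We now use $w$ as the target for any smaller charge $0\le Q<Q'$. By Lemma \ref{family},
\[
\mathcal R_Q[w]=w^2\Big(\frac1{f_Q}-\frac1{f_{Q'}}\Big)+(\beta_Q-\beta_{Q'})(w+\kappa)<0 .
\]
By Lemma \ref{barrier}, $\mor(\mathcal L_Q)=0$, and there is no static solution analytic on $[1,r_c]$.

\medskip
{\it The threshold.} The set of charges with $\mor(\mathcal L_Q)=0$ is closed, because $q_Q[\psi]$ is continuous in $Q$ for each test function $\psi$. It contains all small charges, by Theorem \ref{charge} or, for $n=2$, by (\ref{easy}). By the comparison just proved, it is an interval $[0,Q_\ell]$ with $Q_\ell>0$.

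\medskip
{\it The static mode.} Suppose $Q_\ell<Q_e$, and fix $r_0\in I$. At $Q=Q_\ell$, Lemma \ref{index} shows that
\[
\psi_h>0\text{ on }[1,r_0],\qquad\psi_c>0\text{ on }[r_0,r_c],\qquad w_h(r_0)\ge w_c(r_0).
\]
On these closed intervals, the Frobenius solutions $\psi_h$ and $\psi_c$ depend continuously on $Q<Q_e$ in $C^1$. If the last inequality were strict, all three conditions would persist for slightly larger $Q$. Formula (\ref{two-sided}) would then give $\mor(\mathcal L_Q)=0$, contrary to the definition of $Q_\ell$.

Hence $w_h(r_0)=w_c(r_0)$, and the two solutions are proportional. The function $\Phi=g\psi_h$ is the required static mode. \hfill$\square$

\section{Proof of Theorem \ref{multipoles}}\label{proof4}

Since $a<1$, inequality (\ref{t-relation}) gives $\kappa t^2+Nt-n<0$. Equivalently,
\begin{equation}\label{t-bound}
t<\frac{n}{\ell+N}.
\end{equation}
The condition in (\ref{easy}) reads $t\le n/(2N)$, so it holds whenever $\ell\ge N$. This proves (i) for $n\le3$, where (ii) is empty. We assume from now on that $n\ge4$.

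By Theorem \ref{threshold}, it is enough to prove (i) for extremal black holes. For these,
\begin{equation}\label{extremal}
0<a<1,\qquad Na(1-t)=\kappa t^2-1 .
\end{equation}
Both parts of the theorem depend on the quantity
\[
B=\frac{N^2a}{4}-\kappa\beta(1)=\frac{N^2a}{4}-\kappa(2Nt-n).
\]
Using (\ref{extremal}) and completing the square, we find
\begin{equation}\label{B}
4(1-t)B=9N\kappa\,(t-t_*)^2+\frac{4\kappa(3n-4)-9N^2}{9N},\qquad t_*=\frac{2(3n-2)}{9N}.
\end{equation}

\medskip
{\it Proof of (i).} Let $\ell\ge(n+1)/2$. Then $4n\kappa\ge(n+1)(3n-1)$, and
\[
(n+1)(3n-1)(3n-4)-9nN^2=12n^2-20n+4>0 .
\]
So $B>0$ by (\ref{B}). We write $f=(1-u)^2F$, where $0<F\le a$ by Lemma \ref{background}, and take the target
\begin{equation}\label{target3}
w=-\frac N2\,\frac{f}{1-u}.
\end{equation}
For $\tau=0$, relations (\ref{fdot}) and (\ref{MQ}) give $\dot f=2f-2(1-u)(1-u-Nau)$. Let $\theta=m/H$, so that $1+\beta=N(1-2\theta)$. Then
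\begin{align*}
\dot w&=N(1-u)(1-F)-N^2au+\tfrac12N^2uF,\\
w^2/f&=\tfrac14N^2F,\\
(1+\beta)w&=-\tfrac12N^2(1-2\theta)(1-u)F,
\end{align*}
and therefore
\begin{equation}\label{R3}
\mathcal R[w]=N^2F\Big[u+(1-u)\Big(\theta-\frac1N\Big)-\frac14\Big]+N(1-u)-N^2au+\kappa(n-2-2N\theta).
\end{equation}

The square bracket is positive. Indeed, (\ref{t-bound}) gives $t<2n/(3n-1)\le3/4$, so $c\le3m$ and $\theta\ge1/(1+3u)$. Since $N\ge2$, the bracket is at least
\[
u+(1-u)\Big(\frac1{1+3u}-\frac12\Big)-\frac14=\frac{18u^2-7u+1}{4(1+3u)}>0 .
\]
We may therefore replace $F$ by $a$ in (\ref{R3}). With the identity $\theta=1-t+t(1-u)\theta$, this yields
\begin{equation}\label{R3b}
\mathcal R[w]\le-B-N(1-u)\big[\theta\,(2\kappa t-Na)-(1-a)\big].
\end{equation}
At $u=1$, where $\theta=1-t$, relation (\ref{extremal}) shows that the bracket in (\ref{R3b}) equals
\[
G=a-\kappa t\,(3t-2).
\]
If $G\ge0$, then $2\kappa t-Na>0$, because $a<1$. Since $\theta\ge1-t$, the bracket is then nonnegative on all of $I$. So it remains to check that $G\ge0$.

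This is clear if $t\le2/3$. If $t>2/3$, then (\ref{t-bound}) forces $\ell<n/2+1$. Hence $\ell=(n+1)/2$, and $n\ge5$ is odd. In this case (\ref{t-bound}) gives $\kappa t<\ell$ and $3t-2<2/(3n-1)$, so that
\[
\kappa t(3t-2)<\frac{n+1}{3n-1}\le\frac37 .
\]
On the other hand $4\kappa=3n+2-1/n$, and (\ref{extremal}) with $t>2/3$ gives
\[
a>\frac{4\kappa-9}{3N}\ge\frac{3n-8}{3(n-1)}\ge\frac7{12}.
\]
Thus $G>0$ in this case as well. We conclude that $\mathcal R[w]<0$, and Lemma \ref{barrier} proves (i).

\medskip
{\it Proof of (ii).} The mechanism is the near-horizon instability criterion of Durkee and Reall \cite{DR}; see also \cite{HI}. It was applied to these black holes in \cite{DS}. We give a direct argument.

Every $t$ in the interval
\[
\mathcal T=\Big(\kappa^{-1/2},\ \frac n{\ell+N}\Big)
\]
is realized by an extremal black hole. To see this, define $a$ by the equation in (\ref{extremal}), so that $0<a<1$. Then define $\lambda>0$ from $a$, and $M$, $Q$ by (\ref{MQ}) with $\tau=0$. By (\ref{fuu}), $f>0$ just to the right of $r=1$, so {\bf (A1)} holds. The corresponding value of $c/(m+c)$ is $t$, because the equation in (\ref{extremal}) has only one solution in $(0,1)$.

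Let $2\le\ell\le n/2$. We show that $B<0$ for some $t\in\mathcal T$. First,
\[
4\kappa(3n-4)\le(3n-2)(3n-4)=9N^2-1,\qquad
\frac{n}{2N}<t_*<\frac{2n}{3n-2}\le\frac{n}{\ell+N}.
\]
If $t_*>\kappa^{-1/2}$, then $t_*\in\mathcal T$, and (\ref{B}) gives $B<0$ at $t=t_*$. Otherwise we let $t\downarrow\kappa^{-1/2}$. Then $a\to0$, and $B$ tends to
\[
-\kappa(2N\kappa^{-1/2}-n)\le-\kappa(2Nt_*-n)<0.
\]

Fix an extremal black hole with $B<0$, and put $\sigma=\log r$. Near the horizon,
\[
f=N^2a\sigma^2\big(1+O(\sigma)\big),\qquad\beta=\beta(1)+O(\sigma),\qquad\rho=\rho(1)+O(\sigma).
\]
The constant $1/4$ in Hardy's inequality $\int\sigma^2\eta'^2\ge\frac14\int\eta^2$ is optimal. Since $\kappa\beta(1)>N^2a/4$, there is a function $\eta\in C_c^\infty(0,\infty)$ with
\[
E=\int_0^\infty\big(N^2a\sigma^2\eta'^2-\kappa\beta(1)\eta^2\big)\,d\sigma<0 .
\]
Its dilations satisfy $q[\eta(\sigma/\varepsilon)]=\varepsilon\rho(1)E+O(\varepsilon^2)$.

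For any $J$, we can thus find $J$ test functions with disjoint supports on which $q$ is negative. We keep $r_c$ fixed and lower the charge. By continuity, $q$ remains negative on these functions for $|Q|$ close to $Q_e$. For such charges $\mor(\mathcal L)\ge J$. \hfill$\square$

\section{Application to Black Hole Stability}\label{application}

We now consider non-extremal black holes whose horizon is a round sphere, and use the following results of \cite{KI04} (see also \cite{IK11}).

Linear perturbations of the Einstein--Maxwell equations split into tensor, vector and scalar types. Apart from gauge transformations and stationary changes of the mass, charge and angular momenta, they are determined by master fields obeying equations of the form (\ref{master}). The master operators are nonnegative for the tensor type, for the vector type, and for the scalar dipole $\ell=1$. The remaining operators are those of {\bf (A1)}--{\bf (A3)}.

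A black hole is {\it mode stable} if none of the master operators has a negative eigenvalue, so that no mode grows exponentially in time. For $\lambda\ge0$, the coordinate $r_*=\int dr/f$ ranges over $\mathbb R$, and $V$ is bounded and tends to zero at both ends. So $\mathcal L$ is essentially self-adjoint, its essential spectrum is $[0,\infty)$, and $\mor(\mathcal L)$ counts its negative eigenvalues. For $\lambda<0$, the equality $\mor(\mathcal L)=0$ implies that the Friedrichs extension is nonnegative. Our theorems therefore give the following.

\begin{corollary}
Consider a non-extremal spherical Einstein--Maxwell black hole with horizon radius $r_h$ in dimension $d\ge4$.

\smallskip\noindent
(i) If the cosmological constant is zero or negative, it is mode stable, for every charge.

\smallskip\noindent
(ii) If the cosmological constant is positive, it is mode stable provided that $d\le5$ or
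\[
\frac{Q^2}{r_h^{2d-6}}\le\frac{2}{(d-3)(d-4)} .
\]
In particular, Schwarzschild--de Sitter is mode stable in every dimension. For $d\ge7$ the constant on the right cannot be increased.

\smallskip\noindent
(iii) The multipole $\ell$ carries a growing mode on some such de Sitter black hole if and only if $2\le\ell\le(d-2)/2$. Thus unstable black holes exist exactly when $d\ge6$.
\end{corollary}

Theorem \ref{nonpositive} also settles the scalar-type entries of the table in \cite{KI04} for flat and hyperbolic horizons.

\begin{remark}
For $\lambda<0$ and $d\ge7$, conformal infinity is in the limit point case, so no boundary condition has to be chosen. For $d\le6$ there are other self-adjoint extensions \cite{IW}, about which we make no claim. All our results concern linear modes. They do not include decay estimates or nonlinear stability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} D. Birmingham and S. Mokhtari, {\it Stability of topological black holes}, Phys. Rev. D {\bf 76} (2007), 124039.

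\bibitem{CLM} V. Cardoso, M. Lemos and M. Marques, {\it Instability of Reissner--Nordstr\"om black holes in de Sitter backgrounds}, Phys. Rev. D {\bf 80} (2009), 127502.

\bibitem{DS} \'O. J. C. Dias and J. E. Santos, {\it Origin of the Reissner--Nordstr\"om--de Sitter instability}, Phys. Rev. D {\bf 102} (2020), 124039.

\bibitem{DR} M. Durkee and H. S. Reall, {\it Perturbations of near-horizon geometries and instabilities of Myers--Perry black holes}, Phys. Rev. D {\bf 83} (2011), 104044.

\bibitem{Har} P. Hartman, {\it Ordinary Differential Equations}, Wiley, 1964.

\bibitem{HI} S. Hollands and A. Ishibashi, {\it Instabilities of extremal rotating black holes in higher dimensions}, Comm. Math. Phys. {\bf 339} (2015), 949--1002.

\bibitem{HS} P. Howard and A. Sukhtayev, {\it The Maslov and Morse indices for Sturm--Liouville systems on the half-line}, Discrete Contin. Dyn. Syst. {\bf 40} (2020), 983--1012.

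\bibitem{IK03} A. Ishibashi and H. Kodama, {\it Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. {\bf 110} (2003), 901--919.

\bibitem{IK11} A. Ishibashi and H. Kodama, {\it Perturbations and stability of static black holes in higher dimensions}, Prog. Theor. Phys. Suppl. {\bf 189} (2011), 165--209.

\bibitem{IW} A. Ishibashi and R. M. Wald, {\it Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime}, Class. Quantum Grav. {\bf 21} (2004), 2981--3013.

\bibitem{Kim} M. Kimura, {\it A simple test for the stability of a black hole by $S$-deformation}, Class. Quantum Grav. {\bf 34} (2017), 235007.

\bibitem{K04} H. Kodama, {\it Perturbative uniqueness of black holes near the static limit in all dimensions}, Prog. Theor. Phys. {\bf 112} (2004), 249--274.

\bibitem{KI03} H. Kodama and A. Ishibashi, {\it A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, Prog. Theor. Phys. {\bf 110} (2003), 701--722.

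\bibitem{KI04} H. Kodama and A. Ishibashi, {\it Master equations for perturbations of generalised static black holes with charge in higher dimensions}, Prog. Theor. Phys. {\bf 111} (2004), 29--73.

\bibitem{KZ07} R. A. Konoplya and A. Zhidenko, {\it Stability of multidimensional black holes: complete numerical analysis}, Nucl. Phys. B {\bf 777} (2007), 182--202.

\bibitem{KZ08} R. A. Konoplya and A. Zhidenko, {\it Stability of higher dimensional Reissner--Nordstr\"om--anti-de Sitter black holes}, Phys. Rev. D {\bf 78} (2008), 104017.

\bibitem{KZ09} R. A. Konoplya and A. Zhidenko, {\it Instability of higher-dimensional charged black holes in the de Sitter world}, Phys. Rev. Lett. {\bf 103} (2009), 161101.

\bibitem{Tan} K. Tanabe, {\it Instability of the de Sitter Reissner--Nordstr\"om black hole in the $1/D$ expansion}, Class. Quantum Grav. {\bf 33} (2016), 125016.

\end{thebibliography}

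\end{document}
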